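\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathcal F}
\newcommand{\GG}{\mathcal G}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\st}{\colon}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\law}{law}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[Sharp Bounds on Transversal Numbers of Homothets]
{Sharp Exponential Bounds on the Transversal Number of Families of Positive Homothets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The transversal number $\tau$ of a family of positive homothets of a convex body
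$K\subseteq\R^n$ is known to be at most an exponential in $n$ times its
independence number $\nu$. We find the right base of the exponential in three
cases, for all $\nu$ subexponential in $n$. Namely,
$\tau\le C(c+\eps)^n\nu^C$ with $C=C(\eps)$, where $c=\sqrt2$ if $K$ is a ball,
$c=2$ if $K$ is centrally symmetric, and $c=e$ if $K$ is a simplex.
None of these three bases can be lowered, even for translates.

We then turn to the Gallai--Gr\"unbaum problem, which is the case $\nu=1$.
We show that $2^n$ is not the right order for general bodies: pairwise
intersecting translates of a simplex may need $(2+\gamma)^n$ points, where
$\gamma>0$ is an absolute constant. On the other hand, $(2+\sqrt3+o(1))^n$
points suffice for pairwise intersecting homothets of any convex body.
\end{abstract}

\maketitle

\section{Definitions and Results}

By a \emph{convex body} we mean a compact convex subset of $\R^n$ with interior
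points. Its \emph{positive homothets} are the sets $x+\lambda K$ with $x\in\R^n$
and $\lambda>0$. We write $B^n$ for the Euclidean unit ball and $\Delta^n$ for an
$n$-dimensional simplex. Logarithms are natural, inequalities between vectors are
coordinatewise, and $\one=(1,\dots,1)$.

For a family $\FF$ of sets, the \emph{transversal number} $\tau(\FF)$ is the least
size of a set of points that meets (\emph{pierces}) every member of $\FF$. The
\emph{independence number} $\nu(\FF)$ is the largest size of a pairwise disjoint
subfamily. For an integer $p\ge1$, put
\[
 g(K,p)=\sup\{\tau(\FF)\st \FF \text{ is a family of positive homothets of $K$, }
 \nu(\FF)\le p\}.
\]
This is the $(p+1,2)$-problem of Hadwiger and Debrunner for homothets of $K$.
The case $p=1$ goes back to Gallai and Gr\"unbaum; see \cite{Gr59,DGK}.

Improving on Kim, Nakprasit, Pelsmajer and Skokan \cite{KNPS}, Nasz\'odi and
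Taschuk \cite{NT} showed that $g(K,p)\le(8+o(1))^np$ for every $K$, and that
$g(K,p)\le(3+o(1))^np$ for centrally symmetric $K$. They also showed that
exponential growth in $n$ is unavoidable. Dumitrescu and Jiang \cite{DJ} obtained
the base $6$ in place of $8$. They observed that the supremum of $\tau/\nu$ is at
least the reciprocal of the translative packing density of $K$. This gives lower
bounds with base $2^{0.599}$ for the ball and, by a density bound recorded in
\cite{Sch}, about $2.69$ for the simplex; the families involved have very large
$\nu$. For $p=1$, Arman, Bondarenko, Prymak and Radchenko \cite{ABPR1,ABPR2} proved
that $1.16^n\le g(B^n,1)\le(\sqrt{3/2}+o(1))^n$ for large $n$.

In each of these results the upper and lower bounds differ by an exponential
factor. Our first two theorems close this gap in three cases, provided that $\nu$
is not itself exponential in $n$.

\begin{thm}\label{thm:upper}
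For every $\eps>0$ there is a constant $C$ such that, in every dimension $n$,
every family $\FF$ of positive homothets of a convex body $K\subseteq\R^n$ satisfies
\[
 \tau(\FF)\le C\,(c+\eps)^n\,\nu(\FF)^C,\qquad\text{where}\quad
 c=\begin{cases}
 \sqrt2&\text{if $K$ is a ball,}\\
 2&\text{if $K$ is centrally symmetric,}\\
 e&\text{if $K$ is a simplex.}
 \end{cases}
\]
\end{thm}

The three values of $c$ are already forced by translates.

\begin{thm}\label{thm:lower}
Fix $p\ge1$. In every dimension $n\ge2$ there is a family $\FF$ with $\nu(\FF)\le p$
of each of the following kinds.
\begin{enumerate}
\item[(a)] Translates of $B^n$, with $\tau(\FF)\ge\bigl(\frac{2p}{p+1}\bigr)^{n/2}$.
\item[(b)] Translates of a centrally symmetric convex body, with $\tau(\FF)\ge2^{n-2}$.
\item[(c)] Translates of $\Delta^n$, with $\tau(\FF)\ge\bigl(\frac{ep}{p+1}-o(1)\bigr)^n$
as $n\to\infty$.
\end{enumerate}
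\end{thm}

Part (c) is the substantial one. Part (a) is Rankin's inequality \cite{Ran}, and part
(b) is the argument of \cite[Proposition~2]{NT} applied to the acute sets of
Gerencs\'er and Harangi \cite{GH}. Since $g(K,p)$ increases with $p$, the two
theorems give the following.

\begin{cor}\label{cor:rates}
If $p=p(n)\to\infty$ and $\log p=o(n)$, then
\[
 g(B^n,p)^{1/n}\to\sqrt2,\qquad
 \sup_{K=-K}g(K,p)^{1/n}\to2,\qquad
 g(\Delta^n,p)^{1/n}\to e .
\]
\end{cor}

The factor $\nu^C$ in Theorem~\ref{thm:upper} cannot be replaced by $\nu$, as the
lower bound $2^{0.599n}$ for the ball shows.

Gorodzha \cite{Gor} recently proved that the exponential rate in Hadwiger's covering
problem is $2$, with or without central symmetry. One might expect the same for
pairwise intersecting homothets. This is false.

\begin{thm}\label{thm:gallai}
There is an absolute constant $\gamma>0$ such that, for sufficiently large $n$,
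\[
 (2+\gamma)^n\le g(\Delta^n,1)\le\sup_{K\subseteq\R^n}g(K,1)\le\bigl(2+\sqrt3+o(1)\bigr)^n .
\]
The lower bound is attained by a family of translates.
\end{thm}

By Theorem~\ref{thm:upper}, the simplex is therefore exponentially worse than every
centrally symmetric body even for $p=1$. The value of $\gamma$ given by our proof is
very small. We do not determine the rate for $p=1$, nor the best constant in a linear
inequality $\tau\le C^n\nu$. We also do not know whether Theorem~\ref{thm:upper}
holds with $c=e$ for all convex bodies, although we expect that it does.

The proofs treat piercing as a rate--distortion problem, as was done in \cite{ABPR2}
for covering permutation-invariant sets by balls. Our families have no symmetry,
and the main work is to extract enough structure from the bound on $\nu$ alone.
The number $e$ comes from the logistic distribution, whose entropy exceeds that of
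the exponential distribution by exactly $1$.

In Section~\ref{sec:depth} we reduce Theorem~\ref{thm:upper} to finding one point
that lies in many translates. Such a point is found in Section~\ref{sec:symm} for
symmetric bodies and in Section~\ref{sec:simplex} for simplices and balls.
Theorem~\ref{thm:lower} is proved in Section~\ref{sec:lower}, and
Theorem~\ref{thm:gallai} in Section~\ref{sec:gallai}.

\section{Transversal Numbers and Deep Points}\label{sec:depth}

In this section the centroid of $K$ is the origin, so that $-K\subseteq nK$.
For $0<\delta<1/2$ define
\[
 d(K,p,\delta)=\inf_{X,\mu}\ \max_{z}\ \mu\{x\in X\st z\in x+(1-\delta)K\}.
\]
Here $X$ ranges over the finite subsets of $K-K$ with $\nu(\{x+K\st x\in X\})\le p$,
and $\mu$ over the probability measures on $X$. The following lemma combines the greedy
covering algorithm, the smallest-first argument of \cite{KNPS}, and a grouping by
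size as in \cite{ABPR1}.

\begin{lem}\label{lem:reduce}
If $n\ge n_0(\delta)$, then $g(K,p)\le n^3p/d(K,p,\delta)$ for every convex body
$K\subseteq\R^n$ and every $p\ge1$.
\end{lem}

\begin{proof}
Write $d=d(K,p,\delta)$ and $\theta=1-\delta/2$. First, we show that every $X$ as
above satisfies
\begin{equation}\label{eq:transl}
 \tau(\{x+\theta K\st x\in X\})\le n^2/d .
\end{equation}
Let $S=K\cap(-K)$, so that $X\subseteq(n+1)S$. Choose a maximal $Y\subseteq X$ in which
no two distinct points differ by an element of $\frac\delta2S$. The sets
$y+\frac\delta4S$, $y\in Y$, are disjoint and lie in $(n+2)S$. Hence
$\card(Y)\le(4(n+2)/\delta)^n$. By the definition of $d$, any subfamily of
$\{y+(1-\delta)K\st y\in Y\}$ has a point in at least a fraction $d$ of its members.
Choosing such points successively, we pierce this family with at most
$1+d^{-1}\log\card(Y)\le n^2/d$ points. For each $x\in X$ there is $y\in Y$ with
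$y-x\in\frac\delta2K$, and then $y+(1-\delta)K\subseteq x+\theta K$. This proves
\eqref{eq:transl}.

Next, let $\FF$ be a finite family of positive homothets of $K$ with $\nu(\FF)\le p$.
We may assume that its smallest member is $K$ itself. Let $\GG$ consist of the members
that meet $K$. Put $\rho_j=\theta^{-j}$, and let $m$ be the least index with
$\rho_m\ge2n/\delta$. For large $n$ we have $m+1\le n$.

If $x+\lambda K\in\GG$ and $\rho_{j-1}\le\lambda<\rho_j$, then
\[
 x\in\rho_j(K-K)\qquad\text{and}\qquad
 x+\theta\rho_jK\subseteq x+\lambda K\subseteq x+\rho_jK .
\]
So \eqref{eq:transl}, scaled by $\rho_j$, pierces these members with $n^2/d$ points, for
each $j=1,\dots,m$. If instead $\lambda\ge\rho_m$, choose $v\in K\cap(x+\lambda K)$ and
shrink $x+\lambda K$ towards $v$ to a set $x'+\rho_mK$ containing $v$. Then
$x'\in\rho_{m+1}(K-K)$. As $\rho_{m+1}-\rho_m\ge n$, the set $x'+\rho_{m+1}K$ contains
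$v+nK$, and hence the origin. Thus \eqref{eq:transl}, scaled by $\rho_{m+1}$, pierces all
the sets $x'+\rho_mK$ with $n^2/d$ points.

Altogether $\tau(\GG)\le n^3/d$. Since $\nu(\FF\setminus\GG)\le\nu(\FF)-1$, repeating the
argument at most $p$ times gives $\tau(\FF)\le n^3p/d$.

Finally, a family of compact sets is pierced by $k$ points if each of its finite
subfamilies is. Indeed, the $k$-tuples that meet a given member form a closed subset of
the compact space $(\R^n\cup\{\infty\})^k$.
\end{proof}

The next two sections are devoted to the following statement.

\begin{prop}\label{prop:deep}
For every $\eps>0$ there are $\delta,\eta>0$ and $n_0$ such that
$d(K,p,\delta)\ge(c+\eps)^{-n}$ whenever $n\ge n_0$, $p\le e^{\eta n}$, and $K$ and $c$
are as in Theorem~\ref{thm:upper}.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Apply Proposition~\ref{prop:deep} with $\eps/2$. If $n$ is large and
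$\nu(\FF)\le e^{\eta n}$, then Lemma~\ref{lem:reduce} gives
$\tau(\FF)\le n^3(c+\eps/2)^n\nu(\FF)\le(c+\eps)^n\nu(\FF)$.
In the remaining cases we use the bound $\tau(\FF)\le C_09^n\nu(\FF)$ with an absolute
constant $C_0$, which follows from \cite[Theorem~1]{NT}. Then either $n$ is bounded in
terms of $\eps$, or $9^n\le\nu(\FF)^{3/\eta}$.
\end{proof}

We write $H$, $h$, $I$ and $D(\cdot\|\cdot)$ for entropy, differential entropy, mutual
information and relative entropy, and $D(\xi\|\mu)$ for $D(\law\xi\,\|\,\mu)$.
We use their basic properties \cite{CT} without comment. Deep points will be produced
by the following standard observation.

\begin{lem}\label{lem:info}
Let $\mu$ be a probability measure on a finite set $X\subseteq\R^N$, and let
$L\subseteq\R^N$ be closed. Let $\xi\in X$ and $\zeta\in\R^N$ be random vectors with
\[
 \PP(\zeta\in\xi+L)\ge\beta>0\qquad\text{and}\qquad I(\xi;\zeta)+D(\xi\|\mu)\le R .
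\]
Then $\mu\{x\st z\in x+L\}\ge\exp(-(R+1)/\beta)$ for some $z$.
\end{lem}

\begin{proof}
Let $m=\max_z\mu\{x\st z\in x+L\}$. The sum $I(\xi;\zeta)+D(\xi\|\mu)$ is the relative
entropy of $\law(\xi,\zeta)$ with respect to $\mu\otimes\law\zeta$. The set
$\{(x,z)\st z\in x+L\}$ has measure at least $\beta$ under the first law and at most $m$
under the second. By data processing, $R\ge\beta\log(1/m)-\log2$.
\end{proof}

\section{Homothets of a Symmetric Body}\label{sec:symm}

Danzer and Gr\"unbaum \cite{DG} bounded the size of an antipodal set by shrinking its
convex hull by a factor of $2$ towards each of its points. When $\nu>1$ the convex hull
of the centres is too large for this. We shrink instead towards the members of a random
pairwise intersecting subfamily, one after another, and follow the entropy.

\begin{proof}[Proof of Proposition~\ref{prop:deep} for symmetric bodies]
Let $K=-K$, let $\|\cdot\|$ be the norm with unit ball $K$, and let $X\subseteq2K$ and
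$\mu$ be as in the definition of $d(K,p,\delta)$. Two translates $x+K$ and $y+K$ meet if
and only if $\|x-y\|\le2$.

Fix an integer $J\ge1$. By the Erd\H os--Szekeres bound on Ramsey numbers, any sequence of
$(p+1)^J\ge\binom{J+p}{J}$ points of $X$ has $J+1$ terms at mutual distances at most $2$.
Hence, by the union bound, $J+1$ independent samples from $\mu$ are at mutual distances
at most $2$ with probability at least $(p+1)^{-J(J+1)}$. Let $\xi_0,\dots,\xi_J$ be such
samples, conditioned on this event. The chain rule for the relative entropy of their joint
law with respect to $\mu^{\otimes(J+1)}$ gives
\begin{equation}\label{eq:chain}
 \sum_{j=1}^J\bigl(I(\xi_j;\xi_0,\dots,\xi_{j-1})+D(\xi_j\|\mu)\bigr)\le J(J+1)\log(p+1).
\end{equation}

Let $U$ be uniform in $\delta K$ and independent of the $\xi_j$. Put
$t=(1-\delta)/(2+\delta)$, and define
\[
 \zeta_0=\xi_0+U,\qquad \zeta_j=(1-t)\xi_j+t\zeta_{j-1}\quad(1\le j\le J).
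\]
Then $\zeta_j\in\conv\{\xi_0,\dots,\xi_j\}+\delta K$. Therefore, for $j\ge1$,
\[
 \|\zeta_j-\xi_j\|=t\|\zeta_{j-1}-\xi_j\|\le t(2+\delta)=1-\delta .
\]
The law of each $\zeta_j$ is a finite mixture of uniform distributions on convex bodies, so
all entropies below are finite. We have
\begin{align*}
 I(\xi_j;\zeta_j)&=h(\zeta_j)-h(\zeta_{j-1}\mid\xi_j)+n\log(1/t)\\
 &\le h(\zeta_j)-h(\zeta_{j-1})+I(\xi_j;\xi_0,\dots,\xi_{j-1})+n\log(1/t).
\end{align*}
Moreover, $h(\zeta_0)\ge\log\vol(\delta K)$ and $h(\zeta_J)\le\log\vol(3K)$. Summing over
$j$ and using \eqref{eq:chain}, we find an index $j\ge1$ with
\[
 I(\xi_j;\zeta_j)+D(\xi_j\|\mu)\le
 n\log\frac{2+\delta}{1-\delta}+\frac nJ\log\frac3\delta+(J+1)\log(p+1).
\]
Choose $\delta$ small, then $J$ large, then $\eta$ small. For large $n$ and
$p\le e^{\eta n}$, the right side is at most $n\log(2+\eps)-1$. Lemma~\ref{lem:info} with
$L=(1-\delta)K$ and $\beta=1$ completes the proof.
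\end{proof}

\section{Homothets of a Simplex or a Ball}\label{sec:simplex}

For these two bodies we construct the piercing point one coordinate at a time.
The first lemma does this for a single coordinate. Its part (a) is an instance of the
maximum entropy coupling of ordered random variables studied in \cite{BDDF}, and part (b)
is the usual Gaussian test channel.

\begin{lem}\label{lem:onedim}
Let $\xi$ be a real random variable with finite support, and $\xi'$ an independent copy.
\begin{enumerate}
\item[(a)] There is a random variable $\zeta\ge\xi$, with values in the support of $\xi$,
such that $\E(\zeta-\xi)=\frac12\E|\xi-\xi'|$ and $I(\xi;\zeta)\le1$.
\item[(b)] Let $G$ be an independent centred Gaussian with the same variance as $\xi$, and
let $\zeta=(\E\xi+\xi+G)/2$. Then $\E(\zeta-\xi)^2=\frac14\E(\xi-\xi')^2$ and
$I(\xi;\zeta)\le\log\sqrt2$.
\end{enumerate}
\end{lem}

\begin{proof}
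(a) The \emph{logistic distribution} has distribution function $\Lambda(t)=1/(1+e^{-t})$ and
density $\Lambda(1-\Lambda)$. Its entropy is $-\int_0^1\log(u(1-u))\,du=2$. Let $Y$ be the
maximum of two independent logistic variables, and let $Q$ be an independent exponential
variable with mean $1$. Then $Y-Q$ is again logistic, because
\[
 \PP(Y-Q\le t)=\int_0^\infty\Lambda(t+s)^2e^{-s}\,ds
 =\int_0^1\frac{du}{(1+e^{-t}u)^2}=\Lambda(t).
\]
Let $T$ be a non-decreasing map into the support of $\xi$ that carries the logistic
distribution to the law of $\xi$. Realize $\xi$ as $T(Y-Q)$, and put $\zeta=T(Y)$. Then
$\zeta\ge\xi$, and $\zeta$ has the law of $\max(\xi,\xi')$, which gives the stated mean. Also
\[
 I(\xi;\zeta)\le I(Y-Q;Y)=h(Y-Q)-h(Q)=2-1 .
\]

(b) Let $\sigma^2$ be the variance of $\xi$; we may assume $\sigma>0$. Both sides of the
identity equal $\sigma^2/2$. As $\xi+G$ has variance $2\sigma^2$, we have
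$I(\xi;\zeta)=h(\xi+G)-h(G)\le\log\sqrt2$.
\end{proof}

The second lemma replaces a measure on a product by a nearby one whose coordinate marginals
are stable under conditioning. It is in the spirit of the wringing method of Dueck and
Ahlswede \cite{Ahl}. For a measure $\rho$ on $A^N$, we denote its $i$th marginal by $\rho_i$.

\begin{lem}\label{lem:stable}
Let $A$ be a finite set, $\mu$ a probability measure on $A^N$, and $M>0$. There is a
probability measure $\pi$ with $D(\pi\|\mu)\le N\log\card(A)/M$ such that
\begin{equation}\label{eq:stable}
 \sum_{i=1}^ND(\rho_i\|\pi_i)\le M\,D(\rho\|\pi)
\end{equation}
for every probability measure $\rho$ on $\supp\pi$.
\end{lem}

\begin{proof}
Let $\pi$ minimize $\Phi(\rho)=\sum_iH(\rho_i)+M\,D(\rho\|\mu)$ over the probability measures
on $\supp\mu$. Then $M\,D(\pi\|\mu)\le\Phi(\pi)\le\Phi(\mu)\le N\log\card(A)$. For $\rho$ on
$\supp\pi$ we can write
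\[
 \Phi(\rho)=\ell(\rho)+M\,D(\rho\|\pi)-\sum_iD(\rho_i\|\pi_i),
\]
where $\ell$ is the linear functional
\[
 \ell(\rho)=\sum_a\rho(a)\Bigl(M\log\frac{\pi(a)}{\mu(a)}-\sum_i\log\pi_i(a_i)\Bigr).
\]
For small real $s$ of either sign, $\pi+s(\rho-\pi)$ is a probability measure, and for it the
relative entropies in this formula are $O(s^2)$. Minimality of $\pi$ therefore forces
$\ell(\rho)=\ell(\pi)=\Phi(\pi)$. Now \eqref{eq:stable} is the inequality
$\Phi(\rho)\ge\Phi(\pi)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:deep} for simplices and balls]
For $v\in\R^N$ write $|v|_q=(N^{-1}\sum_i|v_i|^q)^{1/q}$. The problem is affinely invariant.
For the ball we take $N=n$, $q=2$ and $K=\{v\st|v|_2\le1\}$. For the simplex we take
$N=n+1$, $q=1$, and work in the hyperplane $\sum_iv_i=0$ of $\R^N$ with
$K=\{v\st v\ge-\one\}$. For $x,y$ in this hyperplane,
$\sum_i\max(x_i,y_i)=\frac12\sum_i|x_i-y_i|$. So in both cases $x+K$ meets $y+K$ if and only
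if $|x-y|_q\le2$. Let $X\subseteq K-K$ and $\mu$ be as in the definition of $d(K,p,\delta)$.
Note that $|x|_1\le2$ for $x\in X$.

Choose $\alpha\in(0,1)$ such that
\begin{equation}\label{eq:alpha}
 4\alpha+\frac{\log c+2\alpha}{1-\alpha}<\log(c+\eps).
\end{equation}
Then choose $\delta\in(0,1/5)$ so small that
\begin{equation}\label{eq:delta}
 4e^{-\alpha/\delta}\le\alpha^2\delta,\qquad
 \sqrt\delta\log(3/\delta^2)\le\alpha,\qquad
 (1-\sqrt\delta)(1+\delta)^q\le(1-3\delta)^q .
\end{equation}
Put $A=\delta\Z\cap[-1/\delta,1/\delta]$, so that $\card(A)\le3/\delta^2$. Put also
$M=\log\card(A)/\alpha$ and $B=4/\delta^2$. Finally, choose $\eta>0$ with
$B\sqrt{M\eta/2}\le\delta$.

\emph{Step 1: a finite alphabet.}
For $x\in X$, let $\tilde x$ be obtained by rounding each coordinate to a nearest point of
$\delta\Z$. Let $u(x)$ be obtained from $\tilde x$ by replacing the coordinates that lie in $A$
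by $0$. Since $\sum_i|u_i(x)|\le3N$, the number of possible values of $u(x)$ is at most
\[
 e^{3\alpha N}\Bigl(1+2\sum_{k\delta>1/\delta}e^{-\alpha k\delta}\Bigr)^N
 \le e^{3\alpha N}\Bigl(1+\frac{4e^{-\alpha/\delta}}{\alpha\delta}\Bigr)^N\le e^{4\alpha N}.
\]
Fix a value $u$ such that $X_u=\{x\st u(x)=u\}$ has $\mu(X_u)\ge e^{-4\alpha N}$. Let $\bar\mu$
be the image of $\mu(\,\cdot\mid X_u)$ under the map $x\mapsto\tilde x-u\in A^N$. Rounding
changes distances by at most $\delta$. Hence, among any $p+1$ points of $\supp\bar\mu$, some
two satisfy $|a-b|_q\le2+\delta$.

\emph{Step 2: the mean distance.}
Let $\pi$ be given by Lemma~\ref{lem:stable} for $\bar\mu$, so that
$D(\pi\|\bar\mu)\le\alpha N$. Let $\xi,\xi'$ be independent with law $\pi$. We claim that
\begin{equation}\label{eq:mean}
 \E|\xi-\xi'|_q^q\le(2+2\delta)^q .
\end{equation}
By the Motzkin--Straus theorem \cite{MS}, two independent samples from any distribution on a
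graph with independence number at most $p$ are equal or adjacent with probability at least
$1/p$. Thus $\PP(|\xi-\xi'|_q\le2+\delta)\ge1/p$. Let $(a,b)$ be the pair $(\xi,\xi')$
conditioned on this event. By the chain rule, convexity and \eqref{eq:stable},
\begin{align*}
 \sum_iD\bigl((a_i,b_i)\,\|\,\pi_i\otimes\pi_i\bigr)
 &\le\sum_iD(b_i\|\pi_i)+\E\sum_iD\bigl(\law(a_i\mid b)\,\|\,\pi_i\bigr)\\
 &\le M\,D(b\|\pi)+M\,\E D\bigl(\law(a\mid b)\,\|\,\pi\bigr)\\
 &=M\,D\bigl((a,b)\,\|\,\pi\otimes\pi\bigr)\le M\log p\le M\eta N .
\end{align*}
On $A\times A$ the function $|s-t|^q$ takes values in $[0,B]$. Pinsker's inequality and the
Cauchy--Schwarz inequality now give
\[
 \E|\xi-\xi'|_q^q\le\E|a-b|_q^q+B\sqrt{M\eta/2}\le(2+\delta)^q+\delta,
\]
and \eqref{eq:mean} follows.

\emph{Step 3: the random point.}
Given $\xi$, generate $\zeta_1,\dots,\zeta_N$ independently as follows. With probability
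$\sqrt\delta$, put $\zeta_i=\xi_i$. Otherwise draw $\zeta_i$ from its conditional law given
$\xi_i$ in Lemma~\ref{lem:onedim}, using part (a) for the simplex and part (b) for the ball.
Mutual information is convex in the conditional law, so by \eqref{eq:delta},
\begin{equation}\label{eq:rate}
 I(\xi;\zeta)\le\sum_iI(\xi_i;\zeta_i)
 \le N\bigl(\log c+\sqrt\delta\log\card(A)\bigr)\le N(\log c+\alpha).
\end{equation}
By \eqref{eq:mean} and \eqref{eq:delta},
\[
 \E|\zeta-\xi|_q^q\le(1-\sqrt\delta)(1+\delta)^q\le(1-3\delta)^q .
\]

We need this bound with high probability. The functions
$f_i(s)=\E(|\zeta_i-\xi_i|^q\mid\xi_i=s)$ take values in $[0,B]$. Let $\mathcal E$ be the event
that $N^{-1}\sum_if_i(\xi_i)$ exceeds its mean by more than $\delta/2$. If
$\pi(\mathcal E)>0$, apply \eqref{eq:stable} to $\rho=\pi(\,\cdot\mid\mathcal E)$. With
Pinsker's inequality as before, we get
\[
 \frac\delta2\le B\sqrt{\frac{M\log(1/\pi(\mathcal E))}{2N}} .
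\]
Hence $\pi(\mathcal E)\le\exp(-\delta^2N/(2B^2M))$. Given $\xi$, the variables
$|\zeta_i-\xi_i|^q$ are independent, with variances bounded in terms of $\delta$. By
Chebyshev's inequality, for $N\ge N_0(\eps)$ we have, with probability at least $1-\alpha$,
\[
 |\zeta-\xi|_q^q\le(1-3\delta)^q+\delta\le(1-2\delta)^q .
\]

\emph{Step 4: the deep point.}
Let $L=\{v\st|v|_2\le1-2\delta\}$ for the ball, and $L=\{v\ge0\st|v|_1\le1-2\delta\}$ for the
simplex. We have shown that $\PP(\zeta\in\xi+L)\ge1-\alpha$. By \eqref{eq:rate} and
Lemma~\ref{lem:info}, applied to $\bar\mu$, there is a point $w\in\R^N$ such that the set
$X'=\{x\in X_u\st w\in\tilde x+L\}$ satisfies
\[
 \mu(X')\ge\exp\Bigl(-4\alpha N-\frac{N(\log c+2\alpha)+1}{1-\alpha}\Bigr).
\]
For large $n$, this is at least $(c+\eps)^{-n}$ by \eqref{eq:alpha}.

For the ball, $w\in x+(1-\delta)K$ for all $x\in X'$, and we are done. For the simplex, put
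$w'=w+\frac\delta2\one$. For every $x\in X'$ we have $w'\ge x$ and
$\sum_iw'_i=\sum_i(w'_i-x_i)\le(1-\delta)N$. Increase one coordinate of $w'$ until the sum equals
$(1-\delta)N$, and subtract $(1-\delta)\one$. The resulting point lies in $x+(1-\delta)K$ for all
$x\in X'$.
\end{proof}

\section{Translates with Bounded Independence Number}\label{sec:lower}

A point pierces the translates $x+K$ whose $x$ lies in one translate of $-K$. Therefore
\begin{equation}\label{eq:volume}
 \tau(\{x+K\st x\in X\})\ge\vol(X)/\vol(K)
\end{equation}
for every measurable $X$. In parts (a) and (c) below we bound $\nu$ by averaging over pairs, as in
the bounds of Rankin \cite{Ran} and Plotkin \cite{Plo} for codes.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Put $k=p+1$.

(a) Let $X=rB^n$, where $r^2=2p/(p+1)$. Any $x^1,\dots,x^k\in X$ satisfy
\[
 \sum_{j,l}\|x^j-x^l\|_2^2\le2k^2r^2=4k(k-1).
\]
So two of the balls $x^j+B^n$ meet, and \eqref{eq:volume} gives $\tau\ge r^n$.

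(b) By \cite{GH}, there is a set $S\subseteq\R^n$ of $2^{n-1}+1$ points in which every angle is
acute. It does not lie in a hyperplane, by \cite{DG}. Let $K=\frac12\conv(S-S)$. For distinct
$s,s'\in S$, the functional $\langle\,\cdot\,,s-s'\rangle$ is maximized on $S$ only at $s$, and
minimized only at $s'$. It follows that $(s+K)\cap(s'+K)=\{(s+s')/2\}$. The translates $s+K$,
$s\in S$, thus meet pairwise, and no three have a common point. Hence $\tau\ge\card(S)/2$.

(c) Let $V(t)=2\log\cosh(t/2)$. The logistic density is $\frac14e^{-V}$. As its entropy is $2$,
the mean of $V$ under it is $2-2\log2$. The Legendre transform of $V$ is the convex function
\[
 W(w)=(1+w)\log(1+w)+(1-w)\log(1-w),\qquad|w|<1,
\]
whose average over $(-1,1)$ is $2\log2-1$. The numbers $w_j=(2j-1-k)/k$, $1\le j\le k$, are the
midpoints of $k$ equal subintervals of $(-1,1)$. By convexity, $k^{-1}\sum_jW(w_j)\le2\log2-1$.
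For real numbers $t_1\le\dots\le t_k$, the inequality $wt\le V(t)+W(w)$ now yields
\begin{equation}\label{eq:plotkin}
 \frac1{k^2}\sum_{j,l}|t_j-t_l|=\frac2k\sum_jw_jt_j
 \le2\Bigl(\frac1k\sum_jV(t_j)+2\log2-1\Bigr).
\end{equation}
The inequality between the outer terms does not depend on the order of the $t_j$.

Fix a small $\beta>0$, and let $X$ be the set of $x\in\R^n$ with
\[
 \Bigl|\sum_ix_i\Bigr|\le\beta n\qquad\text{and}\qquad
 \Bigl|\sum_iV(x_i)-(2-2\log2)n\Bigr|\le\beta n .
\]
For large $n$, the product of $n$ logistic distributions gives $X$ measure at least $1/2$. Its
density on $X$ is at most $e^{-(2-\beta)n}$. Hence $\vol(X)\ge\frac12e^{(2-\beta)n}$. Let
\[
 K=\Bigl\{v\ge0\st\sum_iv_i\le\lambda n\Bigr\},\qquad
 \lambda=\beta+(1+\beta)\frac{p+1}p .
\]
The simplices $x+K$ and $y+K$ meet if and only if both contain the coordinatewise maximum of $x$
and $y$. This happens if and only if $\|x-y\|_1+|\sum_i(x_i-y_i)|\le2\lambda n$.

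Suppose that $x^1,\dots,x^k\in X$ give pairwise disjoint translates. Then
$\|x^j-x^l\|_1>2(\lambda-\beta)n$ for $j\ne l$, and so
\[
 \frac1{k^2}\sum_{j,l}\|x^j-x^l\|_1>\frac{p}{p+1}\cdot2(\lambda-\beta)n=2(1+\beta)n .
\]
But summing \eqref{eq:plotkin} over the $n$ coordinates bounds the left side by $2(1+\beta)n$.
This contradiction shows that $\nu\le p$. Since $\vol(K)=(\lambda n)^n/n!\le(e\lambda)^n$,
inequality \eqref{eq:volume} gives $\tau\ge\frac12(e^{1-\beta}/\lambda)^n$. Letting $\beta\to0$
proves (c).
\end{proof}

\section{Pairwise Intersecting Homothets}\label{sec:gallai}

The upper bound in Theorem~\ref{thm:gallai} rests on Gorodzha's observation
\cite[Proposition~1]{Gor} that $K$ and $-K$ have the same overlap volumes. We also need the
following estimate of mixed volumes, due to Artstein-Avidan, Einhorn, Florentin and Ostrover
\cite{AEFO}. For every convex body $K\subseteq\R^n$ and $1\le j\le n-1$,
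\[
 V(K[j],-K[n-j])\le\frac{n^n}{j^j(n-j)^{n-j}}\vol(K).
\]
The coefficient on the right is at most $(n+1)\binom nj$. Consequently,
\begin{equation}\label{eq:3K}
 \frac{\vol(3K-K)}{\vol(K)}\le(n+1)\sum_{j=0}^n\binom nj^23^j\le(n+1)(1+\sqrt3)^{2n}.
\end{equation}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:gallai}]
Let $X$ and $\mu$ be as in the definition of $d(K,1,\delta)$. Put $P=\conv(X)$, so that
$P-P\subseteq K-K$. Since $(P+K)+(K-P)\subseteq3K-K$, the Brunn--Minkowski inequality and
\eqref{eq:3K} give
\[
 \min_\pm\vol(P\pm K)\le2^{-n}\vol(3K-K)\le(n+1)(2+\sqrt3)^n\vol(K).
\]
Let $L=(1-\delta)K$ and $f_\pm(z)=\mu\{x\st z\in x\pm L\}$. The functions $f_+$ and $f_-$ have
the same $L^2$ norm, since both squared norms equal $\iint\vol((x+L)\cap(y+L))\,d\mu(x)\,d\mu(y)$.
Each has integral $\vol(L)$, and $f_\pm$ vanishes outside $P\pm K$. By the Cauchy--Schwarz
inequality,
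\[
 \vol(L)\max f_+\ge\int f_+^2=\int f_-^2\ge\frac{\vol(L)^2}{\min_\pm\vol(P\pm K)} .
\]
Thus $1/d(K,1,\delta)\le(n+1)(2+\sqrt3)^n(1-\delta)^{-n}$. Apply Lemma~\ref{lem:reduce} with an
arbitrarily small $\delta$.
\end{proof}

For the lower bound we perturb the $\ell_1$ norm of $\R^3$ and take a high power of the result.
For a small $\theta>0$ and $x\in\R^3$, define
\[
 \psi(x)=\max_{\sigma\in\{-1,1\}^3}\bigl(\langle\sigma,x\rangle+\theta\sigma_1\sigma_2\sigma_3\bigr),
 \qquad F(x)=\psi(x)+x_1+x_2+x_3 .
\]
The product $\sigma_1\sigma_2\sigma_3$ is odd in $\sigma$. Taking $\sigma$ to be a sign vector of
$x-y$, we get $\|x-y\|_1\le\psi(x)+\psi(y)$. Equivalently,
\begin{equation}\label{eq:max}
 \sum_{i=1}^3\max(x_i,y_i)\le\tfrac12\bigl(F(x)+F(y)\bigr).
\end{equation}
Let $\omega_0$ be the measure with density $e^{x_1+x_2+x_3}$. If $\theta=0$, then
$\int e^{-F}d\omega_0=8$. The perturbation lowers this integral by $O(\theta^2)$, but a
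rearrangement of $\omega_0$ gains an amount of order $\theta^2\log(1/\theta)$.

\begin{lem}\label{lem:gain}
If $\theta$ is small enough, there is a measure $\omega$ on $\R^3$, bounded by a constant
multiple of $\omega_0$, such that
\[
 \omega\{x\st x\le z\}\le e^{z_1+z_2+z_3}\quad\text{for all $z\in\R^3$},
 \qquad\text{and}\qquad Z:=\int e^{-F}d\omega>8 .
\]
\end{lem}

\begin{proof}
We always have $\psi(x)\le\|x\|_1+\theta$. If all $|x_i|\ge\theta$, then
$\psi(x)=\|x\|_1+\theta\sgn(x_1x_2x_3)$, because changing a sign in $\sigma$ loses at least
$2\theta$ in the first term. Under the probability density $\frac18e^{-\|x\|_1}$, the set where
some $|x_i|<\theta$ has measure at most $3\theta$. On its complement, the average of
$e^{-\theta\sgn(x_1x_2x_3)}$ is $\cosh\theta\ge1$. Hence
\begin{equation}\label{eq:loss}
 \int e^{-F}d\omega_0=\int e^{-\psi(x)}dx\ge8\bigl(1-3\theta(1-e^{-\theta})\bigr)\ge8-24\theta^2 .
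\end{equation}

Let $\kappa_0$ be the planar measure with density $e^{s+t}$, and let
\[
 R=\{(s,t)\st s\ge\theta,\ t\ge\theta,\ st\le\theta/4\}\subseteq[\theta,1/4]^2,\qquad m=\kappa_0(R).
\]
Then $m$ is at least the area of $R$, so
\[
 \frac\theta4\Bigl(\log\frac1{4\theta}-1\Bigr)\le m\le\frac{\sqrt e}{16}
 <e^{-2\theta}=\kappa_0\bigl((-\infty,-\theta]^2\bigr).
\]
Let $(s,t)$ and $(s',t')$ be independent random points, whose laws are the normalized restrictions
of $\kappa_0$ to $R$ and to $(-\infty,-\theta]^2$. Define
\[
 \kappa=\kappa_0+m\bigl(\law(s,t')+\law(s',t)-\law(s,t)-\law(s',t')\bigr).
\]
This is a non-negative measure, bounded by a multiple of $\kappa_0$. Since $s'\le s$ and
$t'\le t$, any quadrant $(-\infty,z_1]\times(-\infty,z_2]$ contains at least as many of the points
$(s,t)$, $(s',t')$ as of the points $(s,t')$, $(s',t)$. So its $\kappa$-measure is at most
$e^{z_1+z_2}$. Let $\omega$ equal $\kappa\otimes e^{x_3}dx_3$ on $\{x_3\ge\theta\}$, and
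$\omega_0$ elsewhere. Then $\omega$ has the first required property.

Put $\phi(r)=\min(1,e^{-2r})$. Where all $|x_i|\ge\theta$, we have
\[
 e^{-F(x)}=\phi(x_1)\phi(x_2)\phi(x_3)\,e^{-\theta\sgn(x_1x_2x_3)} .
\]
As $\int_\theta^\infty\phi(r)e^r\,dr=e^{-\theta}$, it follows that
\[
 Z-\int e^{-F}d\omega_0
 =e^{-\theta}m\,\E\Bigl(e^\theta\bigl(\phi(s)+\phi(t)\bigr)-e^{-\theta}\bigl(1+\phi(s)\phi(t)\bigr)\Bigr).
\]
On $R$ we have $\phi(s)+\phi(t)\ge2e^{-1/2}>1$. The expression under the expectation is therefore
\[
 (e^\theta-e^{-\theta})\bigl(\phi(s)+\phi(t)\bigr)-e^{-\theta}\bigl(1-\phi(s)\bigr)\bigl(1-\phi(t)\bigr)
 \ge2\theta-4st\ge\theta .
\]
Together with \eqref{eq:loss}, this gives
\[
 Z\ge8-24\theta^2+\frac{e^{-\theta}\theta^2}4\Bigl(\log\frac1{4\theta}-1\Bigr),
\]
which exceeds $8$ for small $\theta$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:gallai}]
Fix $\theta$ and $\omega$ as in Lemma~\ref{lem:gain}, and choose $\beta>0$ with $Ze^{-4\beta}>8$.
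The probability measure $\pi=Z^{-1}e^{-F}\omega$ has density $O(e^{-\|x\|_1})$. Let $f$ and $a$ be
the means of $F(x)$ and of $x_1+x_2+x_3$ under $\pi$. Then $f\ge a$, since $\psi\ge0$.

First, let $n=3k$, and write $x\in\R^n$ as $(x^1,\dots,x^k)$ with $x^j\in\R^3$. Define
\begin{align*}
 X&=\Bigl\{x\in\R^n\st\Bigl|\sum_{j=1}^kF(x^j)-fk\Bigr|\le\beta k,\ \
 \Bigl|\sum_{i=1}^nx_i-ak\Bigr|\le\beta k\Bigr\},\\
 K&=\Bigl\{v\ge0\st\sum_{i=1}^nv_i\le(f-a+2\beta)k\Bigr\}.
\end{align*}
For $x,y\in X$, inequality \eqref{eq:max} gives $\sum_i\max(x_i,y_i)\le(f+\beta)k$. So the
coordinatewise maximum of $x$ and $y$ lies in both $x+K$ and $y+K$. Thus
$\FF=\{x+K\st x\in X\}$ is pairwise intersecting.

If $z\in x+K$ for some $x\in X$, then $x\le z$ and $\sum_iz_i\le(f+3\beta)k$. Therefore every
$z\in\R^n$ satisfies
\[
 \pi^{\otimes k}\{x\in X\st z\in x+K\}\le Z^{-k}e^{-(f-\beta)k}e^{(f+3\beta)k}=(Ze^{-4\beta})^{-k}.
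\]
By the law of large numbers, $\pi^{\otimes k}(X)\ge1/2$ for large $k$. Hence
$\tau(\FF)\ge\frac12(Ze^{-4\beta})^k$.

For $n=3k+1$ or $3k+2$, append zero coordinates to the points of $X$, and define $K\subseteq\R^n$
by the same formula. The family remains pairwise intersecting, and any transversal of it projects to
a transversal of $\FF$. Since $Ze^{-4\beta}>2^3$, the lower bound follows.
\end{proof}

\end{document}
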